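\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[bottom=3cm, top=3cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern,framed,changepage,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\title{\textbf{A short construction of multi-solitary waves\\ for the one-dimensional Zakharov system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{80pt}{80pt}
\small\textsc{Abstract.} We give a short proof of Rialland's theorem that any sum of solitary waves of the one-dimensional Zakharov system with distinct speeds is approached by a solution, exponentially fast in $H^2\times H^1\times H^1$. The proof uses neither modulation nor spectral theory. They are replaced by a sum-of-squares identity and a small rotation of the phase of the error.
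\end{adjustwidth}

\bigskip
We consider the Zakharov model of Langmuir waves \cite{Za}, in its first-order form
\begin{equation}\label{Z}
\left\{\begin{array}{l}
u_t=iu_{xx}-inu,\\
n_t=-v_x,\\
v_t=-n_x-(|u|^2)_x,
\end{array}\right.
\end{equation}
where $x\in\R$, $u$ is complex and $n$, $v$ are real. We write $w=(u,n,v)$ and work in the spaces
\[ \HH=H^1\times L^2\times L^2\qquad\text{and}\qquad \XX=H^2\times H^1\times H^1. \]
The only result on \eqref{Z} that we take from the literature is the following one, due to Ozawa and Tsutsumi \cite{OT} (see also \cite{GTV}).

\textbf{Local existence.} \textit{For every $r>0$ there is $\tau_r>0$ such that each $w_0\in\XX$ with $\|w_0\|_\XX\leq r$ is the value at $t=0$ of a solution $w\in\mathscr C^0([-\tau_r,\tau_r],\XX)$ of \eqref{Z}.}

These references use the unknowns $(u,n,n_t)\in H^2\times H^1\times L^2$. One recovers $v$ as $v_0-\int_0^t(n+|u|^2)_x$, which satisfies $v_x=-n_t$. Negative times are reached by the symmetry $(u,n,v)(t)\mapsto(\bar u,n,-v)(-t)$.

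The energy and momentum densities are
\[ \mathsf e(w)=|u_x|^2+n|u|^2+\frac{n^2+v^2}{2}\qquad\text{and}\qquad \mathsf p(w)=\Imm(\bar uu_x)+nv. \]
A solution that is continuous in $\XX$ is $\mathscr C^1$ in $(L^2)^3$. Direct differentiation shows that it conserves $\int|u|^2$ and $\int\mathsf e(w)$, and that, in the sense of distributions,
\begin{equation}\label{laws}
\partial_t|u|^2=-2\,\partial_x\Imm(\bar uu_x),\qquad
\partial_t\mathsf p(w)=-\partial_x\big(\mathsf e(w)+|u_x|^2\big)+\tfrac12\partial_x^3|u|^2.
\end{equation}

The solitary waves of \eqref{Z} are built from $\phi_\omega(x)=\sqrt{2\omega}/\cosh(\sqrt\omega\,x)$, which solves $\phi_\omega''=\omega\phi_\omega-\phi_\omega^3$. They are orbitally stable \cite{Oh,Wu}. Solutions made of several solitary waves were constructed in \cite{Me,MM} for NLS and in \cite{Ma} for gKdV. For the Zakharov system the result is due to Rialland \cite[Theorem 1]{Ri}, whose proof is the only one we know of. Our purpose is to give a simpler one.

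\begin{leftbar}
\noindent\textbf{Theorem 1.} Let $K\geq1$. For $1\leq k\leq K$, let $\omega_k>0$, $c_k\in(-1,1)$ and $\sigma_k,\gamma_k\in\R$, the $c_k$ being pairwise distinct. Consider the solitary waves $R_k=(R_k^u,R_k^n,R_k^v)$ given by
\begin{align*}
&R_k^u=\sqrt{1-c_k^2}\,\phi_{\omega_k}(x-c_kt-\sigma_k)\,e^{i\Gamma_k},\qquad \Gamma_k=\frac{c_kx}{2}-\frac{c_k^2t}{4}+\omega_kt+\gamma_k,\\
&R_k^n=-\phi_{\omega_k}^2(x-c_kt-\sigma_k),\qquad R_k^v=c_kR_k^n,
\end{align*}
and their sum $R=(R^u,R^n,R^v)=\sum_kR_k$. There are $C,\theta_0>0$ and a solution $(u,n,v)\in\mathscr C^0([0,+\infty),\XX)$ of \eqref{Z} such that, for every $t\geq0$,
\[ \|u(t)-R^u(t)\|_{H^2}+\|n(t)-R^n(t)\|_{H^1}+\|v(t)-R^v(t)\|_{H^1}\leq Ce^{-\theta_0t}. \]
\end{leftbar}

\textbf{Remarks.}
\begin{itemize}
\item Each $R_k$ solves \eqref{Z}, so we assume from now on that $K\geq2$.
\item The proof gives $\theta_0=\theta/2$, where
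\[ \theta=\frac{\mu\delta}{9},\qquad \mu=\min_k\sqrt{\omega_k},\qquad \delta=\min_{j\neq k}|c_j-c_k|. \]
This rate has not been optimized, but it exceeds the one chosen in \cite{Ri}, which is at most $\mu\delta/256$.
\end{itemize}

\textbf{Outline of the proof.} As in \cite{Me,Ma,MM,Ri}, we solve \eqref{Z} backwards from $w(T)=R(T)$, estimate the error $W=(U,N,V)=w-R$ uniformly in $T$, and let $T\to+\infty$. In sections 1 and 2, a localized Weinstein functional of the kind used in \cite{MM,MMT,Ri} shows that a certain quadratic form $\QQ_t(W)$ is small. This form is not coercive. In \cite{Ri} this is remedied by modulating $3K$ parameters and localizing Weinstein's spectral estimate \cite{We}.

We use instead that $\QQ_t(W)$ and $\|U\|_{L^2}^2$ together control $\|W\|_\HH^2$, and we estimate $\|U\|_{L^2}^2$ by differentiating it in time. This plan comes from C\^ote and Le Coz \cite{CL}, who close the estimate for NLS by assuming large relative speeds. No such assumption is available here. The step that replaces it, which we have not seen elsewhere, is in section 3. Up to interaction terms,
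\[ \frac{\mathrm d}{\mathrm dt}\|U\|_{L^2}^2=\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}\QQ_t(e^{is}U,N,V). \]
Apart from $K$ directions controlled by the local masses, $\QQ_t$ is almost nonnegative. Since $\QQ_t(W)$ is small, $W$ is almost a minimizer, so the right-hand side is small. No information on the kernel of the linearized operator is needed.

In section 4, the estimate in $\XX$ is deduced from one exact identity for $w$, which takes the place of the five-term modified energy for $W$ used in \cite{Ri}. The proof of this identity also shows that bounded weak solutions are continuous in $\XX$. Local compactness is then enough to pass to the limit, without tail estimates or continuity of the flow.

\textbf{Notation.} Integrals without limits are over $x\in\R$, and $\langle f,g\rangle=\Ree\int f\bar g$. The spaces $\HH$ and $\XX$ carry their Hilbert norms. The constants $C$, and those implicit in $\OO(\cdot)$, depend only on the parameters in Theorem 1. In particular they do not depend on the times $t$, $t^*$, $\tau$, $T$ below.

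\section{Localization}

For $t>0$, the intervals $I_k(t)=\{x:|x-c_kt|\leq\delta t/3\}$ are pairwise disjoint. Since $|\partial_x^mR_k|\leq C_me^{-\mu|x-c_kt|}$, we have
\begin{equation}\label{tail}
\|\partial_x^mR_k(t)\|_{L^q(\R\setminus I_k(t))}\leq C_me^{-3\theta t}\qquad(m\geq0,\ 1\leq q\leq\infty).
\end{equation}
Fix smooth real functions $\psi_1,\dots,\psi_K$, with compactly supported derivatives, such that $\sum_k\psi_k^2=1$ on $\R$ and $\psi_k=1$ on $[c_k-\delta/3,c_k+\delta/3]$. (Divide a suitable partition of unity $(\rho_k)$ by $(\sum_j\rho_j^2)^{1/2}$.) For $t\geq1$, set
\[ \chi_k(t,x)=\psi_k(x/t). \]
On $I_k(t)$ we have $\chi_k=1$ and $\chi_j=0$ for $j\neq k$. The functions $\partial_t\chi_k$ and $\partial_x^m\chi_k$, $1\leq m\leq3$, are $\OO(1/t)$ and vanish on every $I_j(t)$. Applying \eqref{tail} separately inside and outside $I_k(t)$ gives the following property.
\begin{itemize}
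\item[(S)] Let $j\neq k$. The product of a component of $\partial_x^mR_k$ with a component of $\partial_x^{m'}R_j$, or (for $t\geq1$) with $\chi_j$ or $1-\chi_k$, is $\OO(e^{-3\theta t})$ in every $L^q(\R)$.
\end{itemize}

Set $\nu_k=\omega_k+c_k^2/4$ and $g_k(w)=\mathsf e(w)+\nu_k|u|^2-c_k\mathsf p(w)$. The local masses and the Weinstein functional are
\[ M_k(t,w)=\int\chi_k^2|u|^2\qquad\text{and}\qquad G(t,w)=\sum_k\int\chi_k^2\,g_k(w). \]
For $W=(U,N,V)$, sorting terms by their degree in $W$ gives
\begin{equation}\label{taylor}
g_k(R+W)=g_k(R)+\ell_k(R;W)+q_k(R;W)+N|U|^2,
\end{equation}
where $\ell_k$ is linear in $W$ and
\[ q_k(R;W)=|U_x|^2+(\nu_k+R^n)|U|^2+2N\Ree(R^u\bar U)+\frac{N^2+V^2}{2}-c_k\big(\Imm(\bar UU_x)+NV\big). \]
The quadratic form mentioned in the outline is
\[ \QQ_t(W)=\sum_k\int\chi_k^2\,q_k(R;W). \]
Around the single wave $R_k$, the linear term integrates to zero. Indeed, after an integration by parts,
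\begin{equation}\label{crit}
\begin{split}
\int\ell_k(R_k;W)={}&2\big\langle-\partial_x^2R_k^u+ic_k\partial_xR_k^u+(\nu_k+R_k^n)R_k^u,\,U\big\rangle\\
&+\big\langle|R_k^u|^2+R_k^n-c_kR_k^v,\,N\big\rangle+\big\langle R_k^v-c_kR_k^n,\,V\big\rangle=0,
\end{split}
\end{equation}
by the definition of $R_k$ and the equation for $\phi_{\omega_k}$.

\section{Variation of the local quantities}

Let $0\leq\tau\leq T$, and let $w\in\mathscr C^0([\tau,T],\XX)$ be a solution of \eqref{Z} with $w(T)=R(T)$. We call such a $w$ a \emph{backward solution}, and we write $W=(U,N,V)=w-R$. Its mass and energy are those of $R(T)$, hence are bounded independently of $T$. Since $|\int n|u|^2|\leq\frac14\|n\|_{L^2}^2+\|u\|_{L^2}^3\|u_x\|_{L^2}$, it follows that
\begin{equation}\label{bounded}
\|w(t)\|_\HH+\|u(t)\|_{L^\infty}\leq C\qquad\text{on }[\tau,T].
\end{equation}
In Lemmas 1 and 4 we make the bootstrap assumption that, for some $t^*\in[\max(\tau,1),T]$,
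\begin{equation}\label{boot}
\|W(t)\|_\HH\leq e^{-\theta t}\qquad\text{on }[t^*,T].
\end{equation}

\begin{leftbar}
\noindent\textbf{Lemma 1.} Assume \eqref{boot}. For $t\in[t^*,T]$ and $1\leq k\leq K$,
\[ |\QQ_t(W(t))|\leq Ct^{-1}e^{-2\theta t}\qquad\text{and}\qquad|\langle U(t),R_k^u(t)\rangle|\leq Ce^{-2\theta t}. \]
\end{leftbar}

\textit{Proof.} We have $G=\int\mathsf e(w)+\sum_k\int\chi_k^2(\nu_k|u|^2-c_k\mathsf p(w))$, and the first integral is conserved. By \eqref{laws}, every term in the time derivatives of $G$ and $M_k$ carries a derivative of some $\chi_j^2$. With \eqref{bounded} for the cubic term, then \eqref{tail} and \eqref{boot}, we get
\begin{equation}\label{slow}
\Big|\frac{\mathrm d}{\mathrm dt}G(t,w(t))\Big|+\Big|\frac{\mathrm d}{\mathrm dt}M_k(t,w(t))\Big|
\leq\frac Ct\int_{\R\setminus\bigcup_jI_j(t)}\big(|u_x|^2+|u|^2+n^2+v^2\big)\leq\frac Ct\,e^{-2\theta t}.
\end{equation}
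Next, insert \eqref{taylor} in $G$. By (S), in the terms of degree $0$ and $1$ we may replace $R$ by $R_k$ and then $\chi_k$ by $1$, at a cost $\OO(e^{-3\theta t})$. The term of degree $1$ then vanishes by \eqref{crit}. The cubic term is $\OO(\|W\|_\HH^3)=\OO(e^{-3\theta t})$. Expanding $M_k$ in the same way, we obtain
\begin{align*}
G(t,w(t))&=\sum_k\int g_k(R_k)+\QQ_t(W)+\OO(e^{-3\theta t}),\\
M_k(t,w(t))&=\int|R_k^u|^2+2\langle U,R_k^u\rangle+\OO(e^{-2\theta t}).
\end{align*}
The first term on each right-hand side is constant, because $R_k(t)$ differs from $R_k(0)$ only by a translation and a constant phase on $R_k^u$. Subtract the same identities at time $T$, where $W=0$, and integrate \eqref{slow} over $[t,T]$. \hfill\qedsymbol

\section{Estimate in the energy space}

\subsection{Lower bounds for the quadratic form}

In this subsection $W=(U,N,V)$ is an arbitrary element of $\HH$. The first lemma reduces, as in \cite{Ri}, to a statement on the NLS soliton. We need only the nonnegativity of the linearized energy under the mass constraint. This is classical \cite{We}, and we prove it by a Bogomolny-type completion of the square.

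\begin{leftbar}
\noindent\textbf{Lemma 2.} For every $k$, every $t$ and every $W\in\HH$,
\[ \int q_k(R_k;W)\geq-\frac{2\sqrt{\omega_k}}{1-c_k^2}\,\langle U,R_k^u\rangle^2. \]
\end{leftbar}

\textit{Proof.} We drop the index $k$ from the parameters and denote $\partial_x$ by a prime. Set
\[ a=\sqrt{1-c^2},\qquad\phi=\phi_\omega(x-ct-\sigma),\qquad\eta=e^{-i\Gamma}U,\qquad f=\phi\Ree\eta,\qquad F(x)=\int_{-\infty}^xf. \]
Since $|\eta'|^2=|U'|^2-c\Imm(\bar UU')+\frac{c^2}{4}|U|^2$ and $\Ree(R_k^u\bar U)=af$, we have
\begin{equation}\label{sq1}
q_k(R_k;W)=|\eta'|^2+(\omega-\phi^2)|\eta|^2-2f^2+\tfrac12(aN+2f)^2+\tfrac12(V-cN)^2.
\end{equation}
The function $h=-\phi'/\phi=\sqrt\omega\tanh(\sqrt\omega(x-ct-\sigma))$ satisfies
\[ h'=\tfrac12\phi^2,\qquad h^2-h'=\omega-\phi^2,\qquad\phi\Ree(\eta'+h\eta)=f'+2hf. \]
Therefore
\begin{equation}\label{sq2}
\begin{split}
0\leq|\eta'+h\eta+F\phi|^2&=|\eta'|^2+h^2|\eta|^2+h(|\eta|^2)'+2F(f'+2hf)+F^2\phi^2\\
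&=|\eta'|^2+(\omega-\phi^2)|\eta|^2-2f^2+\big(h|\eta|^2+2Ff+2hF^2\big)'.
\end{split}
\end{equation}
The last bracket tends to $0$ at $-\infty$ and to $2\sqrt\omega(\int f)^2=2\sqrt\omega\,a^{-2}\langle U,R_k^u\rangle^2$ at $+\infty$. Integrating \eqref{sq1} and \eqref{sq2} gives the result. \hfill\qedsymbol

Because $\sum_k\chi_k^2=1$, the usual IMS localization argument carries this bound over to $\QQ_t$.

\begin{leftbar}
\noindent\textbf{Lemma 3.} For every $t\geq1$ and every $W\in\HH$,
\begin{align}
\QQ_t(W)&\geq-C\sum_k\langle U,R_k^u\rangle^2-Ct^{-1}\|W\|_\HH^2,\label{pos}\\
\|W\|_\HH^2&\leq C\QQ_t(W)+C\|U\|_{L^2}^2.\label{garding}
\end{align}
\end{leftbar}

\textit{Proof.} We have $\partial_x\chi_k=\OO(1/t)$, and $\chi_k(R-R_k)=\OO(e^{-3\theta t})$ uniformly in $x$ by (S). Hence
\[ \QQ_t(W)=\sum_k\int q_k(R_k;\chi_kW)+\OO\big(t^{-1}\|W\|_\HH^2\big). \]
By (S) again, $\langle\chi_kU,R_k^u\rangle=\langle U,R_k^u\rangle+\OO(e^{-3\theta t}\|U\|_{L^2})$. So \eqref{pos} follows from Lemma 2 applied to each $\chi_kW$. For \eqref{garding}, Young's inequality gives the pointwise bound
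\[ q_k(R;W)\geq\tfrac12|U_x|^2+\tfrac14(1-|c_k|)(N^2+V^2)-C|U|^2, \]
which we multiply by $\chi_k^2$, sum over $k$ and integrate. \hfill\qedsymbol

\subsection{Rotation of the phase}

We return to the error $W=w-R$ of a backward solution. The next lemma is the main step.

\begin{leftbar}
\noindent\textbf{Lemma 4.} There is a constant $C_*\geq1$ such that \eqref{boot} implies
\[ \|W(t)\|_\HH^2\leq C_*t^{-1/2}e^{-2\theta t}\qquad\text{on }[t^*,T]. \]
\end{leftbar}

\textit{Proof.} Set $z=\int NR^u\bar U$, so that $|z|\leq Ce^{-2\theta t}$. The equation for $U$ is
\[ U_t=iU_{xx}-inU-iNR^u-i\sum_{j\neq k}R_j^nR_k^u. \]
Take its scalar product with $2U$. The first two terms on the right contribute nothing, and (S) handles the last one:
\begin{equation}\label{L2}
\frac{\mathrm d}{\mathrm dt}\|U\|_{L^2}^2=2\Imm z+\OO(e^{-4\theta t}).
\end{equation}
Now fix $t$ and let $s\in[-1,1]$. The only term of $q_k$ that changes when $U$ is replaced by $e^{is}U$ is $2N\Ree(R^u\bar U)$. Thus, by Lemma 1,
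\[ \QQ_t(e^{is}U,N,V)=\QQ_t(W)+2\Ree\big((e^{-is}-1)z\big)\leq2s\Imm z+C(t^{-1}+s^2)e^{-2\theta t}. \]
Lemma 1 also gives $|\langle e^{is}U,R_k^u\rangle|\leq Ce^{-2\theta t}+C|s|e^{-\theta t}$. So \eqref{pos}, applied to $(e^{is}U,N,V)$, yields
\[ \QQ_t(e^{is}U,N,V)\geq-C(t^{-1}+s^2)e^{-2\theta t}. \]
Comparing these two inequalities for $s=t^{-1/2}$ and for $s=-t^{-1/2}$, we find
\[ |\Imm z|\leq Ct^{-1/2}e^{-2\theta t}. \]
Since $U(T)=0$, integrating \eqref{L2} over $[t,T]$ gives $\|U(t)\|_{L^2}^2\leq Ct^{-1/2}e^{-2\theta t}$. We conclude with \eqref{garding} and Lemma~1. \hfill\qedsymbol

\subsection{Conclusion}

\begin{leftbar}
\noindent\textbf{Proposition 1.} Every backward solution satisfies $\|W(t)\|_\HH\leq Ce^{-\theta t}$ on $[\tau,T]$.
\end{leftbar}

\textit{Proof.} Let $T_0=4C_*^2$. For $t\leq T_0$ the estimate follows from \eqref{bounded}. If $T>T_0$, let $t^*$ be the smallest time in $[\max(\tau,T_0),T]$ for which \eqref{boot} holds. It exists because $W$ is continuous and $W(T)=0$. Lemma 4 gives $\|W(t^*)\|_\HH^2\leq\frac12e^{-2\theta t^*}$. By continuity and minimality, $t^*=\max(\tau,T_0)$. \hfill\qedsymbol

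\section{Passage to the limit}

\subsection{A second-order energy}

Define
\[ Y(w)=\int\Big(|u_{xx}-nu|^2+\frac{n_x^2+v_x^2}{2}\Big),\qquad b(w)=|u_x|^2+n|u|^2,\qquad Z(w)=-2\int v_x\,b(w). \]
For a solution, the first term of $Y$ is $\|u_t\|_{L^2}^2$. Working with $u_t$ to avoid a loss of derivatives is the device of \cite{OT}. Other higher-order energies for the Zakharov system can be found in \cite{Ko,Ri}.

\begin{leftbar}
\noindent\textbf{Lemma 5.} Let $J$ be a compact interval, and let $w\in L^\infty(J,\XX)$ solve \eqref{Z} in the sense of distributions. Then, after modification on a null set of times, $w\in\mathscr C^0(J,\XX)$ and
\[ Y(w(t_2))-Y(w(t_1))=\int_{t_1}^{t_2}Z(w(t))\,\mathrm dt\qquad(t_1,t_2\in J). \]
\end{leftbar}

\textit{Proof.} By \eqref{Z}, $u_t$, $n_t$ and $v_t$ belong to $L^\infty(J,L^2)$. As $u$ and $n$ are bounded, the functions $u$, $n$, $v$ and $nu$ are Lipschitz in time with values in $L^2$. Differentiating \eqref{Z} gives
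\[ \partial_tu_t=i\partial_x^2u_t+(iv_xu-inu_t),\qquad
\partial_t\begin{pmatrix}n_x\\v_x\end{pmatrix}=-\partial_x\begin{pmatrix}v_x\\n_x\end{pmatrix}-\begin{pmatrix}0\\(|u|^2)_{xx}\end{pmatrix}. \]
Both equations have the form $y_t=Ay+f$, where $y,f\in L^\infty(J,L^2)$ and $A$ is a skew-adjoint operator with constant coefficients. By Duhamel's formula for the unitary group $e^{tA}$, $y$ is continuous in $L^2$, and $\|y\|_{L^2}^2$ is absolutely continuous with derivative $2\langle f,y\rangle$. Hence $n_x$, $v_x$ and $u_{xx}=nu-iu_t$ are continuous in $L^2$, which proves the first claim. Moreover, since $u_t=i(u_{xx}-nu)$,
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int|u_t|^2&=2\langle iv_xu,u_t\rangle=2\int v_x\big(\Ree(\bar uu_{xx})-n|u|^2\big),\\
\frac{\mathrm d}{\mathrm dt}\int\frac{n_x^2+v_x^2}{2}&=-\int v_x(|u|^2)_{xx}=-2\int v_x\big(\Ree(\bar uu_{xx})+|u_x|^2\big).
\end{align*}
The right-hand sides add up to $Z(w)$. \hfill\qedsymbol

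\begin{leftbar}
\noindent\textbf{Proposition 2.} Every backward solution satisfies $\|W(t)\|_\XX\leq Ce^{-\theta t/2}$ on $[\tau,T]$.
\end{leftbar}

\textit{Proof.} By Proposition 1, it suffices to show that $D=\int\big(|U_{xx}|^2+\frac12N_x^2+\frac12V_x^2\big)$ is $\OO(e^{-\theta t})$. We compare $Y(w)$ and $Z(w)$ with $Y(R)$ and $Z(R)$, using Proposition 1 and \eqref{bounded} throughout.

Write $u_{xx}-nu=(R^u_{xx}-R^nR^u)+U_{xx}-(nU+NR^u)$. The last bracket is $\OO(e^{-\theta t})$ in $L^2$. The cross terms $\langle R^u_{xx}-R^nR^u,U_{xx}\rangle$, $\langle R^n_x,N_x\rangle$ and $\langle R^v_x,V_x\rangle$ are $\OO(e^{-\theta t})$ after one integration by parts. Hence
\[ Y(w)-Y(R)=D+\OO\big(e^{-\theta t}(1+D^{1/2})\big), \]
and Young's inequality gives
\begin{equation}\label{DY}
D\leq2\big(Y(w)-Y(R)\big)+Ce^{-\theta t}.
\end{equation}
Next, $\|U_x\|_{L^\infty}+\|v_x\|_{L^2}\leq C(1+D^{1/2})$. In particular, the difference
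\[ b(w)-b(R)=2\Ree(R^u_x\bar U_x)+|U_x|^2+N|u|^2+R^n\big(|u|^2-|R^u|^2\big) \]
is $\OO(e^{-\theta t}(1+D^{1/2}))$ in $L^2$. It follows that
\begin{equation}\label{DZ}
Z(w)-Z(R)=2\int V\,\partial_xb(R)-2\int v_x\big(b(w)-b(R)\big)=\OO\big(e^{-\theta t}(1+D)\big).
\end{equation}
Finally, $Y(R_k)$ is constant in time, and $Z(R_k)=0$ by parity. By (S), $Y(R(t))-Y(R(T))$ and $Z(R(t))$ are therefore $\OO(e^{-3\theta t})$. Since $w(T)=R(T)$, Lemma 5 gives $Y(w(t))=Y(R(T))-\int_t^TZ(w(s))\,\mathrm ds$. With \eqref{DY} and \eqref{DZ}, this leads to
\[ D(t)\leq Ce^{-\theta t}+C\int_t^Te^{-\theta s}D(s)\,\mathrm ds. \]
As $e^{-\theta s}$ is integrable on $[0,+\infty)$, Gr\"onwall's lemma shows that $D\leq C$. The same inequality then gives $D(t)\leq Ce^{-\theta t}$. \hfill\qedsymbol

\subsection{Conclusion}

\textit{Proof of Theorem 1.} Let $T$ be a positive integer. By Proposition 2, all backward solutions stay in a fixed ball of $\XX$. Starting from $R(T)$ at time $T$ and applying local existence in steps of fixed length, we thus obtain a backward solution $w_T$ on all of $[0,T]$, with
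\begin{equation}\label{unif}
\|w_T(t)-R(t)\|_\XX\leq Ce^{-\theta t/2}\qquad(0\leq t\leq T).
\end{equation}
By \eqref{Z}, $\partial_tw_T(t)$ is uniformly bounded in $(L^2)^3$. So for each $S>0$, the sequence $(w_T)_{T\geq S}$ is bounded in $H^1((0,S)\times\R)^3$. By Rellich's theorem and a diagonal argument, a subsequence converges in $L^2_{\mathrm{loc}}((0,+\infty)\times\R)^3$ to some $w$. The nonlinear terms $nu$ and $|u|^2$ then converge in $L^1_{\mathrm{loc}}$, so $w$ solves \eqref{Z} in the sense of distributions.

By \eqref{unif}, the functions $e^{\theta t/2}(w_T-R)$ lie in the closed ball of radius $C$ of $L^\infty((0,S),\XX)$. This ball is weak-$*$ compact, so it contains $e^{\theta t/2}(w-R)$, for every $S$. Lemma 5 now shows that $w\in\mathscr C^0([0,+\infty),\XX)$. Consequently $\|w(t)-R(t)\|_\XX\leq Ce^{-\theta t/2}$ for every $t\geq0$. \hfill\qedsymbol

\end{document}
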